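\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\conv}{conv}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
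\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}

\title{Poset polytopes determine flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flag varieties of types A and C degenerate to the toric varieties of Gelfand--Tsetlin polytopes, FFLV polytopes and all marked chain-order polytopes between them. We prove a converse: every variety which degenerates to one of these toric varieties is itself a degeneration of the flag variety. More precisely, the toric varieties are smooth points of the multigraded Hilbert scheme, and the orbit of the flag variety is dense in the only component through them. This holds for all partial flag varieties of types A and C and for all minuscule varieties, including those of types $E_6$ and $E_7$. When the flag variety is complete or has Picard number one, it is the only smooth variety with such a degeneration.
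\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

A toric degeneration replaces a projective variety by a polytope. For flag varieties the most explicit degenerations come from poset polytopes. The Gelfand--Tsetlin polytopes give the degenerations of \cite{GL,Ca,KM}, and the Feigin--Fourier--Littelmann--Vinberg (FFLV) polytopes give those of \cite{FFL}. These are the marked order and marked chain polytopes of a single poset \cite{ABS}, and the marked chain-order polytopes of \cite{FF} interpolate between them. All of the intermediate polytopes give degenerations as well. This is due to Fujita \cite{Fu} in type A (see also \cite{M}) and to Makedonskyi and Makhlin \cite{MM} in type C.

These works lead from a variety to a polytope. Here we ask whether one can go back: which varieties degenerate to a given toric variety? The question arises whenever the polytope is used as a substitute for the variety, as it is in the mirror construction of \cite{BCKS}. In general there is no way back. The cone over the del Pezzo surface of degree six is a toric degeneration of both the flag variety of $SL_3$ and $(\bP^1)^3$, see \cite{JR}, and Gorenstein toric Fano varieties with three different smoothings are known \cite{KP}.

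There are several positive results. Namikawa \cite{N} proved that Gorenstein terminal Fano threefolds have unobstructed deformations. Christophersen and Ilten \cite{CI} found unobstructed Stanley--Reisner degenerations of the Grassmannians of planes and of some Mukai varieties. Altmann and van Straten \cite{AvS1,AvS2}, motivated by the Gelfand--Tsetlin degeneration, proved the vanishing of obstructions in certain degrees and smoothability in codimension three for classes of toric singularities. To our knowledge, the question has remained open for the Gelfand--Tsetlin degeneration of a general Grassmannian. We answer it for all of the polytopes above.

The setting is as follows; everything is over $\bC$. Let $F$ be a partial flag variety of type A or C, or a minuscule flag variety of any type. It has an associated marked poset. Each set $O$ of unmarked elements defines marked chain-order polytopes $\cQ_O(\la)$. Those with $\la$ ample on $F$ have the same toric variety $X_O$. Both $F$ and $X_O$ lie in a product of projective spaces, where they are cut out by the Pl\"ucker ideal $I$ and by a toric ideal $I_O$. Let $\cH$ be the multigraded Hilbert scheme containing these ideals, and let $\Gamma$ be the group of graded linear changes of coordinates.

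\begin{mainthm}\hfill
\begin{enumerate}[label=(\alph*)]
\item (Theorem~\ref{hilb}.) The scheme $\cH$ is smooth at $I_O$, and its unique component through $I_O$ is the closure of the orbit $\Gamma I$.
\item (Theorem~\ref{deform}.) Every projective variety which degenerates to $X_O$, including $X_O$ itself, is a degeneration of $F$ and has unobstructed deformations.
\item (Theorem~\ref{smooth}.) A smooth variety which degenerates to $X_O$ is a Fano manifold diffeomorphic to $F$. It is isomorphic to $F$ if $F$ is a complete flag variety or has Picard number one.
\end{enumerate}
\end{mainthm}

Thus $F$ is recovered from any one of its poset polytopes as the general deformation of the toric variety. For example, a polarized manifold with the same value semigroup as the Gelfand--Tsetlin or FFLV degeneration of a Grassmannian is that Grassmannian (Corollary~\ref{nobody}).

The proof does not compute obstruction spaces. We first observe that all the $X_O$ degenerate further to the toric variety of the marked chain polytope, so only this one has to be studied. Its first-order deformations can be exponentially numerous, but so are its vector fields, and we cancel the former against the latter. What remains is a number $\eps(P)$ which can be read from the Hasse diagram of the poset (Theorem~\ref{count}). For the posets attached to a group $G$ this number turns out to be exactly $\dim G$. Hence the tangent space to $\cH$ is no larger than the orbit of the flag variety.

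Two limitations should be pointed out. The isomorphism in part (c) does not extend to all partial flag varieties, see Example~\ref{li}. Also, the type B polytopes of \cite{MM} are not covered. Our argument uses the fact that the facet functionals take only the values $0$ and $1$ on the generators of the toric ring, and this fails for those polytopes.

\section{Poset polytopes}

\subsection{Marked posets and toric rings}

In this paper a \textit{marked poset} is a finite graded poset $P$ with a chain $c_1<\dots<c_{s+1}$ of \textit{marked} elements, where $c_1$ is the least and $c_{s+1}$ is the greatest element of $P$. The set of unmarked elements is denoted by $Q$. We write $p\prec q$ if $q$ covers $p$. A \textit{filter} is an upper set.

Let $M$ be the lattice of all $x\in\bZ^P$ with $x_{c_{s+1}}=0$. It is graded by $\bZ^s$ via
\[\deg x=(x_{c_1}-x_{c_2},\dots,x_{c_s}-x_{c_{s+1}}),\]
and its degree zero part is $\bZ^Q$. We write $e_q$ for basis vectors and $\one_Z$ for indicator vectors. Let $\cJ_t$ be the set of order ideals containing $c_t$ but not $c_{t+1}$, and let $\cJ=\cJ_1\cup\dots\cup\cJ_s$.

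\begin{definition}
Fix $O\subset Q$ and put $\bar O=O\cup\{c_1,\dots,c_{s+1}\}$. For $J\in\cJ$ let $g_J\in M$ be the indicator vector of $(J\cap\bar O)\cup\max J$. Let $R_O\subset\bC[M]$ be the $\bZ^s$-graded algebra generated by the monomials $z^{g_J}$. The \textit{marked chain-order polytope} of $\mu\in\bZ_{\ge0}^s$ is the Minkowski sum
\[\cQ_O(\mu)=\sum_t\mu_t\conv\{g_J\}_{J\in\cJ_t}.\]
\end{definition}

The case $O=Q$ gives the marked order polytopes and the Hibi ring of $\cJ$. The case $O=\varnothing$ gives the marked chain polytopes. The next lemma is well known. Its proof is Stanley's transfer map \cite{St}.

\begin{lemma}\label{cone}
The monomials in $R_O$ correspond to the lattice points of the cone $\sigma_O\subset M\otimes\bR$ given by the following inequalities:
\begin{itemize}
\item $x_q\ge0$ for $q\notin\bar O$;
\item $x_a-x_b-x_{q_1}-\dots-x_{q_l}\ge0$ whenever $a\prec q_1\prec\dots\prec q_l\prec b$ with $l\ge0$, $a,b\in\bar O$ and all $q_i\notin\bar O$.
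\end{itemize}
\end{lemma}
\begin{proof}
Every $g_J$ satisfies these inequalities. Given a lattice point $x\in\sigma_O$, set $y_p=x_p$ for $p\in\bar O$ and, recursively, $y_p=x_p+\max_{q\succ p}y_q$ for $p\notin\bar O$. The inequalities say that $y$ is order-reversing. Then $x$ is the sum of the vectors $g_J$ over the nonempty ideals $J=\{p\mid y_p\ge i\}$, $i\ge1$.
\end{proof}

\subsection{Degenerations between toric rings}

The different polytopes $\cQ_O(\mu)$ are known to be related by mutations, see \cite{Hi,Fu}. We need a one-sided relation between the rings. It comes from sliding lattice points along a coordinate direction, a device also used in \cite{PT}.

\begin{lemma}\label{slide}
Let $p\in O$, and filter $R_O$ by the order of vanishing along $z_p=1$. The associated graded algebra is isomorphic to $R_{O\setminus\{p\}}$.
\end{lemma}
\begin{proof}
Fix all coordinates other than $x_p$. The inequalities not involving $x_p$ are the same for the two cones. The remaining ones have the form $l\le x_p\le h$ for $\sigma_O$. Concatenating the chains which end at $p$ with those which start at $p$, we see that they have the form $0\le x_p\le h-l$ for $\sigma_{O\setminus\{p\}}$. Now substitute $1+z_p$ for $z_p$ and take the lowest terms in $z_p$. This turns the span of $z_p^l,\dots,z_p^h$ into the span of $1,\dots,z_p^{h-l}$.
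\end{proof}

\subsection{Derivations and first-order deformations}

For the rest of this section $O=\varnothing$, $R=R_\varnothing$ and $\sigma=\sigma_\varnothing$. A \textit{path} is a saturated chain
\[\gamma=(c\prec q_1\prec\dots\prec q_l\prec c')\]
with marked ends and unmarked interior. Put $x(\gamma)=x_{q_1}+\dots+x_{q_l}$. The cone $\sigma$ is defined by the set $\cN$ of functionals
\[n_q(x)=x_q\quad(q\in Q),\qquad n_\gamma(x)=x_c-x_{c'}-x(\gamma).\]
They have two properties. First, each of them takes only the values $0$ and $1$ on the generators $g_J$. Second, all of them equal $1$ at the point $\kappa$ with $\kappa_q=1$ for $q\in Q$ and $\kappa_c=\rk c_{s+1}-\rk c$ for marked $c$. Hence $\sigma$ has full dimension, and $\Pi=\conv\cN$ is a cross-section of the dual cone.

\begin{lemma}\label{twofaces}
The set $\cN$ is both the set of vertices and the set of lattice points of $\Pi$. Every $2$-face of $\Pi$ is a triangle or a parallelogram.
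\end{lemma}
\begin{proof}
Suppose that a lattice point is a convex combination of elements of $\cN$ with positive coefficients. Its value at each $g_J$ is an integer. So these elements agree at each $g_J$, and they are equal. This proves the first claim.

Given an edge of a $2$-face, some $g_J$ vanishes on the edge but not on the face. It therefore equals $1$ at the other vertices of the face. These vertices lie on a line parallel to the edge, which gives the second claim.
\end{proof}

Let $\Phi$ be a face of $\Pi$. Consider the equivalence relation on its edges generated by two rules: the edges of a triangular face of $\Phi$ are equivalent, and so are the opposite edges of a parallelogram face of $\Phi$. Let $v(\Phi)$ be the number of classes, so that $v(\Phi)=0$ when $\Phi$ is a point.

\begin{lemma}\label{product}
If $v(\Phi)=k\ge1$, there are sets $W_1,\dots,W_k$ of functionals, each with at least two elements, such that addition is a bijection from $W_1\times\dots\times W_k$ to the set of vertices of $\Phi$.
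\end{lemma}
\begin{proof}
We use the standard description of Minkowski summands, see \cite[Section 2]{A2}. Suppose that the edges of $\Phi$ are multiplied by nonnegative numbers so that every $2$-face still closes up. Then the dilated edges assemble into a polytope, and addition of the multipliers corresponds to Minkowski addition. The indicator functions of the $k$ classes thus give a decomposition $\Phi=\Phi_1+\dots+\Phi_k$ into lattice polytopes of positive dimension. Let $W_i$ be the vertex set of $\Phi_i$. Every element of $W_1+\dots+W_k$ is a lattice point of $\Phi$, hence a vertex. Conversely, a vertex of a Minkowski sum is a sum of vertices in exactly one way.
\end{proof}

Let $\cM$ be the set of nonzero $m\in\bZ^Q$ such that $n(m)\ge-1$ for all $n\in\cN$. Explicitly, $m_q\ge-1$ for all $q$ and $m(\gamma)\le1$ for all $\gamma$. For $m\in\cM$ the functionals with $n(m)=-1$ are the vertices of a face $\Pi_m$. This face is nonempty because $\sigma$ has no nonzero points of degree zero. We write $v(m)=v(\Pi_m)$.

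Present $R$ as $S/I_\varnothing$, where $S=\bC[X_J]_{J\in\cJ}$. Let $T^1(R)$ be the cokernel of the map $\Der(S,R)\to\Hom_S(I_\varnothing,R)$. The subscript $0$ will refer to the $\bZ^s$-grading. The following estimate is a case of Altmann's description of $T^1$ for toric rings \cite{A1}. We include a short proof.

\begin{proposition}\label{altmann}
One has
\[\dim\Der(R)_0-\dim T^1(R)_0\ \ge\ s+|Q|+\sum_{m\in\cM}(1-v(m)).\]
\end{proposition}
\begin{proof}
Both spaces decompose according to weights $m\in\bZ^Q$. The torus provides $s+|Q|$ independent derivations of weight zero. If $m\in\cM$ and $\Pi_m=\{n\}$, then $z^x\mapsto n(x)z^{x+m}$ is a nonzero derivation of weight $m$. It remains to show that the weight $m$ part of $T^1(R)$ vanishes unless $m\in\cM$ and $v(m)\ge2$, and that its dimension is then at most $v(m)-1$.

Let $\psi\colon I_\varnothing\to R$ have weight $m$. The torus is smooth, so $\psi$ is the restriction of a derivation $S\to\bC[M]$ of the form $X_J\mapsto\phi(J)z^{g_J+m}$. A relation $\sum u_Jg_J=\sum u'_Jg_J=x$ gives
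\[\psi(X^u-X^{u'})=\sum_J(u_J-u'_J)\phi(J)\,z^{x+m}.\]
Hence $\phi$ satisfies the relation whenever $x+m\notin\sigma$. Adding a linear function of $g_J$ to $\phi$ does not change $\psi$.

If $n(m)<0$, then $\phi$ satisfies all relations among the generators in the facet $n=0$. So it agrees there with a linear functional $f_n$. Suppose that $n(m)\le-2$. Any two generators outside this facet differ by a difference of two lattice points of the facet, which gives a relation with $n(x)=1$. Thus $\phi-f_n$ is constant on the generators outside the facet. It is therefore a multiple of $n$, and $\psi=0$. If $m=0$, then $\psi$ comes from $\Der(S,R)$.

We may now assume that $m\in\cM$. For each vertex $n$ of $\Pi_m$, normalize $f_n$ by $f_n(m)=0$. If $n$ and $n'$ are joined by an edge, then $f_n-f_{n'}$ vanishes at $m$ and on the codimension two face $n=n'=0$ of $\sigma$. Consequently,
\[f_n-f_{n'}=t_{nn'}(n-n')\]
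for some $t_{nn'}\in\bC$. Summing around the $2$-faces shows that $t$ is constant on each equivalence class of edges.

Suppose that $t$ is constant on all edges, or that there are no edges. Then $\phi$ agrees with a single linear functional on all facets with $n(m)=-1$. After subtracting it, $\phi(J)\ne0$ only if $g_J+m\in\sigma$, so $\psi$ comes from $\Der(S,R)$. This proves the bound.
\end{proof}

\subsection{Antichains and diamonds}

From now on we assume that $P$ has the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item Two distinct elements have at most one common upper cover. Equivalently, two distinct elements have at most one common lower cover.
\item Any two comparable elements of $Q$ lie on a common path.
\end{enumerate}

An \textit{ascent} from $q\in Q$ is a saturated chain going up from $q$ to the first marked element it meets. For $p\in Q$ let $Q^-(p)$ be the set of $q\in Q$ all of whose ascents contain $p$. In particular, $p\in Q^-(p)$. Let $\beta^-(p)$ be the number of nonempty filters in $Q^-(p)$, which is also the number of nonempty antichains. Set $\beta^-(p)=0$ for marked $p$. We call $p\in Q$ \textit{up-forced} if it has exactly one upper cover.

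A \textit{diamond} $\diamond=(a;b,c;d)$ consists of elements $a\prec b\prec d$ and $a\prec c\prec d$ with $b\ne c$. The pair $\{b,c\}$ is unordered. The diamond is \textit{up-closed} if $b$ and $c$ are unmarked and up-forced. In this case let $Q^-(b,c)$ be the set of $q\in Q\setminus\{b,c\}$ all of whose ascents meet $\{b,c\}$. Let $\tau^-(\diamond)$ be the number of pairs of filters $Z\subset Z'$ of $Q^-(b,c)$ with $\varnothing\ne Z\subset Q^-(a)$. This number is $0$ if $a$ is marked.

Descents, down-forced elements, down-closed diamonds, and $Q^+$, $\beta^+$, $\tau^+$ are defined by reversing the order.

\begin{definition}
We set
\[\eps^-=\sum_{p\text{ up-forced}}\beta^-(p)-\sum_{\diamond\text{ up-closed}}\tau^-(\diamond),\]
define $\eps^+$ by reversing the order, and put
\[\eps(P)=|Q|-\sum_{(a;b,c;d)}\beta^-(a)\beta^+(d)+\eps^-+\eps^+.\]
\end{definition}

\begin{example}
Let $Q$ be a single diamond $(a;b,c;d)$, with marked elements added below and above. The up-forced elements $b,c,d$ have $\beta^-=1,1,5$, and $\tau^-=1$. Hence $\eps^-=\eps^+=6$ and $\eps(P)=4-1+12=15$. This is the poset of the Grassmannian of planes in $\bC^4$, and $15=\dim SL_4$.
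\end{example}

\begin{theorem}\label{count}
One has $\dim\Der(R)_0-\dim T^1(R)_0\ge s+\eps(P)$.
\end{theorem}

To prove this we treat separately the $m\in\cM$ with and without negative coordinates. By (P2), those without negative coordinates are the vectors $\one_\alpha$ for nonempty antichains $\alpha\subset Q$. The vertices of $\Pi_{\one_\alpha}$ correspond to the paths meeting $\alpha$. Put
\[U=\{p\in Q\mid\alpha\subset Q^-(p)\},\qquad D=\{p\in Q\mid\alpha\subset Q^+(p)\}.\]
Then $U\cup D$ is the chain of unmarked elements which lie on all these paths. Let $U_1\subset U$ consist of the up-forced elements and $D_1\subset D$ of the down-forced elements.

\begin{lemma}\label{antichains}
One has $v(\one_\alpha)\le|U\cup D|+1-|U_1|-|D_1|$.
\end{lemma}
\begin{proof}
In this proof all paths meet $\alpha$. The ranks of the elements of $U\cup D$ cut the set of other ranks into $|U\cup D|+1$ intervals, possibly empty, which we call gaps. Call $q\in Q$ \textit{variable} if it lies on some but not all paths. The rank of a variable element lies in a gap.

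Let $k=v(\one_\alpha)$, and identify the set of paths with $W_1\times\dots\times W_k$ by Lemma~\ref{product}. The indicator of the event $q\in\gamma$ equals $-n_\gamma(e_q)$. It is a sum of functions of the separate factors and takes at most two values. So for variable $q$ it depends on exactly one factor, which we call the \textit{colour} of $q$. Every colour occurs, because a path is determined by its interior. For two elements of different colours, all four combinations of lying and not lying on a path occur. In particular, variable elements of the same rank have the same colour.

We claim that each gap contains at most one colour. Otherwise some gap contains variable elements $q$ and $q'$ of different colours and of ranks $r<r'$, with no variable elements of intermediate rank. Some path contains both. An element of this path between them would be variable, so $r'=r+1$. Every variable element of rank $r$ is then covered by every variable element of rank $r+1$.

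Let $q_2$ be a second variable element of rank $r$ if there is one. If there is none, each variable element of rank $r+1$ lies on a path avoiding $q$, and so covers the marked element of rank $r$. We then take $q_2$ to be this marked element. Define $q_2'$ in rank $r+1$ in the same way. Each of $q,q_2$ is covered by each of $q',q'_2$; when $q_2$ and $q_2'$ are both marked, this holds because the marked elements form a chain. This contradicts (P1) and proves the claim.

Finally, the gap directly above an element of $U_1$ contains no variable elements, since its only upper cover is marked or belongs to $U$. The same holds for the gap directly below an element of $D_1$. These gaps are distinct, because no element of $U$ is smaller than an element of $D$.
\end{proof}

\begin{lemma}\label{diamonds}
If $m\in\cM$ has a negative coordinate, then $v(m)\le2$. The number of such $m$ with $v(m)=2$ is at most
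\[\sum_{(a;b,c;d)}\beta^-(a)\beta^+(d)+\sum_{\diamond\text{ up-closed}}\tau^-(\diamond)+\sum_{\diamond\text{ down-closed}}\tau^+(\diamond).\]
\end{lemma}
\begin{proof}
Let $m_b=-1$ and $v(m)=k\ge2$, and apply Lemma~\ref{product}. The function $n\mapsto n(e_b)$ equals $1$ at $n_b$, equals $-1$ at $n_\gamma$ for $\gamma\ni b$, and vanishes at the other vertices. Changing any one component of $n_b$ lowers it by at least $1$. Therefore $k=2$.

Write $n_b=w_1+w_2$. For any $w_1'\ne w_1$ and $w_2'\ne w_2$ we have $w_1'+w_2'=n_\gamma$ for a path $\gamma\ni b$. Moreover,
\[n_b+n_\gamma=n'+n'',\qquad\text{where } n'=w_1'+w_2,\quad n''=w_1+w_2'.\]
Let $a\prec b\prec d$ be the neighbours of $b$ on $\gamma$. Comparing coefficients shows that there is a diamond $(a;b,c;d)$ for which one of the following holds.
\begin{itemize}
\item The element $c$ is unmarked and $\{n',n''\}=\{n_c,n_{\gamma'}\}$, where $\gamma'$ is $\gamma$ with $b$ replaced by $c$.
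\item The element $c$ is marked, and $n'$, $n''$ belong to the two paths into which $\gamma$ breaks when $b$ is replaced by $c$.
\end{itemize}
In both cases $c$ is determined by either one of $n'$ and $n''$: it is the only element of rank $\rk b$ whose coordinate occurs there. Hence $c$ does not depend on $w_1'$ and $w_2'$. By (P1), neither do $a$ and $d$.

Every vertex of $\Pi_m$ is among those just described. This gives two facts. First, $m$ equals $-1$ at the unmarked elements of $\{b,c\}$ and is nonnegative elsewhere. Second,
\begin{equation}\label{tight}
\parbox{0.85\textwidth}{every path $\gamma$ with $m(\gamma)\ge1$ contains $b$ or $c$, and the neighbours of this element on $\gamma$ belong to $\{a,d\}$.}
\end{equation}
In particular, $m$ vanishes at the other elements of rank $\rk b$.

For $q\in Q$ of rank less than $\rk b$, let $u(q)$ be the largest sum of $m$ along a descent from $q$. For $q\in Q$ of rank greater than $\rk b$, use ascents instead. Put $u=0$ at marked elements. The function $u$ determines $m$, and it weakly increases as one moves within $Q$ towards rank $\rk b$. The largest sum along a path through $a,b,d$ is $1$, so
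\[u(a)+u(d)=2.\]
Suppose that $\rk q<\rk b$ and $u(q)\ge1$. By \eqref{tight}, every ascent from $q$ meets $\{b,c\}$. If also $u(q)+u(d)\ge2$, then every ascent from $q$ contains $a$. Indeed, otherwise we could follow it to $b$ or $c$ and, unless it ends there, continue through $d$, contradicting \eqref{tight}. The reversed statements hold above rank $\rk b$.

If $u(a)=u(d)=1$, it follows that $u$ is the indicator function of the union of a nonempty filter of $Q^-(a)$ and a nonempty ideal of $Q^+(d)$. This leaves at most $\beta^-(a)\beta^+(d)$ possibilities.

Suppose that $u(a)=2$ and $u(d)=0$. Then $c$ is unmarked, since no path has sum $2$, and the diamond is up-closed by \eqref{tight}. Above rank $\rk b$ we have $u=0$, because a descent from an element with $u\ge1$ would have to pass through $d$. Below this rank, the sets $Z=\{u\ge2\}$ and $Z'=\{u\ge1\}$ are filters of $Q^-(b,c)$, and $a\in Z\subset Q^-(a)$. In particular $u\le2$, so the two sets determine $u$. This leaves at most $\tau^-(\diamond)$ possibilities. The case $u(a)=0$ is symmetric.
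\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
With a nonempty antichain $\alpha$ we associate the $|U\cup D|$ vectors $\one_\alpha-e_p$, $p\in U\cup D$. If $\alpha=\{p\}$, we replace the zero vector in this list by $-e_p$. Each associated vector $m$ lies in $\cM$ and has $\Pi_m=\{n_p\}$, so that $v(m)=0$. All these vectors, for all $\alpha$, are distinct.

By Lemma~\ref{antichains}, the vector $\one_\alpha$ and its associated vectors together contribute at least $|U_1|+|D_1|$ to the sum in Proposition~\ref{altmann}. The total over all $\alpha$ is at least
\[\sum_{p\text{ up-forced}}\beta^-(p)+\sum_{p\text{ down-forced}}\beta^+(p).\]
By Lemma~\ref{diamonds}, every remaining $m$ contributes at least $-1$, and the number of negative contributions is bounded as stated there.
\end{proof}

\section{Flag varieties}

\subsection{Gelfand--Tsetlin and minuscule posets}

Let $F$ be a flag variety of $G$, and let $\om_{v_1},\dots,\om_{v_s}$ be the fundamental weights generating its Picard group. We identify $\mu\in\bZ^s$ with $\sum\mu_t\om_{v_t}$. The \textit{Pl\"ucker algebra} of $F$ is
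\[\cP=\bigoplus_{\mu\in\bZ_{\ge0}^s}H^0(F,L_\mu).\]
Our posets consist of \textit{cells} $(i,j)\in\bZ^2$, in row $i$ and column $j$, ordered componentwise.

Let $G$ be $SL_n$ or $Sp_{2n}$, and write $0=v_0<v_1<\dots<v_s=k$. Put $w(i)=n$ in type A and $w(i)=2n+1-i$ in type C. The marked poset of $F$ is given by
\[Q=\bigcup_{t=1}^s\{(i,j)\mid v_{t-1}<i\le v_t<j\le w(i)\},\qquad c_t=(v_{t-1}+1,v_t)\quad(1\le t\le s),\]
together with an added greatest element $c_{s+1}$.

\begin{remark}
For complete flags this is the Gelfand--Tsetlin poset. The column $-j$ of \cite{MM} is our column $2n+1-j$. For partial flags one may keep the poset of complete flags and use only ideals of the relevant degrees, as in \cite{MM}. This gives the same algebras $R_O$, because the coordinates of the cells we have deleted are linear functions of the degree.
\end{remark}

For minuscule $F$ we have $s=1$. Here $Q$ is the minuscule poset of \cite{Pr}, and the two marked elements are added below and above it. The cases not already covered are the even-dimensional quadrics and the following three. For the spinor variety of type $D_n$ with $n\ge5$,
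\[Q=\{(i,j)\mid1\le i\le j\le n-1\}.\]
In the exceptional types, the successive rows of $Q$ occupy these intervals of columns:
\begin{align*}
E_6&\colon\ [1,5],\,[3,5],\,[4,6],\,[4,8];\\
E_7&\colon\ [1,6],\,[4,6],\,[5,7],\,[5,9],\,[5,9],\,[8,9],\,[9,9],\,[9,9],\,[9,9].
\end{align*}

In all these posets the covers between cells are the unit steps of the grid, and (P1) and (P2) hold. We use the following known result.

\begin{theorem}\label{known}
In each of these cases the Pl\"ucker ideal has an initial ideal whose quotient algebra is the Hibi ring $R_Q$.
\end{theorem}

See \cite{GL,KM} for type A and \cite{GL} for the minuscule case. For type C see \cite{Ca} and \cite[Theorem C(a)]{MM}. The statement for partial flags follows from the one for complete flags by keeping only the relevant multidegrees.

\subsection{The dimension of the group}

\begin{proposition}\label{dimG}
For the posets of cells defined above one has $\eps(P)=\dim G$, except when $G=Sp_{2n}$ and $F=\bP^{2n-1}$.
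\end{proposition}

We begin with two observations. Both remain true when the order is reversed.

First, suppose that no up-closed diamond has its top in $Q^-(p)$. Then $Q^-(p)\setminus\{p\}$ is the longest saturated chain of up-forced cells leading to $p$. Indeed, in our posets any two upper covers of a cell span a diamond, and so do any two lower covers. If some cell of $Q^-(p)\setminus\{p\}$ were not up-forced, a maximal such cell would be the bottom of an up-closed diamond with top in $Q^-(p)$. Two up-forced cells with the same cover would also produce such a diamond.

Thus the up-forced cells $p$ of this kind split into saturated chains, along which $\beta^-$ takes the values $1,2,\dots$. We call these chains \textit{runs}. A run of length $l$ contributes $\binom{l+1}2$ to $\eps^-$.

Second, let $\diamond=(a;b,c;d)$ be an up-closed diamond with $d\in Q$. In each case below, $Q^-(a)$ is a chain $a=a_1\succ\dots\succ a_h$, and the cells weakly above $d$ form a chain $d=d_1\prec\dots\prec d_h$ of the same length. Put $T=Q^-(d_h)$. Then $\beta^-(d_j)$ counts the filters of $T$ containing $d_j$. Likewise, $\tau^-(\diamond)$ is the sum over $j$ of the numbers of filters of $T$ containing $a_j$. Hence
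\begin{equation}\label{tail}
\sum_{j=1}^h\beta^-(d_j)-\tau^-(\diamond)=\sum_{j=1}^h\#\{\text{filters of $T$ containing $d_j$ but not $a_j$}\}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{dimG} in types A and C]
We split $\eps(P)$ into three parts.

\textit{The middle.} Diamonds with unmarked top correspond to cells $(i,j)\in Q$ with $(i-1,j-1)\in Q$. The cells not of this form are the $w(1)-v_1$ cells of the first row and the first cells of $k-s$ other rows.

Put $h_t=v_t-v_{t-1}$. For $2\le t\le s$ there is a run of $h_t-1$ up-forced cells $(v_{t-1},j)$, $v_{t-1}<j<v_t$. There is also a run of $h_t-1$ down-forced cells $(i,v_t+1)$, $v_{t-1}+1<i\le v_t$. These runs lead to the bottom and the top of the diamond containing $c_t$. This diamond has $\beta^-(a)\beta^+(d)=h_t^2$, and every other diamond with unmarked top has $\beta^-(a)\beta^+(d)=1$. The first two terms of $\eps(P)$ and these runs together contribute
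\[w(1)-v_1+k-s+\sum_{t=2}^s\left(2\binom{h_t}2-(h_t^2-1)\right)=w(1)-1.\]

\textit{The bottom.} The remaining down-forced cells form a hook with corner $(1,v_1+1)$. Its row has $l=w(1)-v_1$ cells and its column has $v_1$ cells. Without the corner it consists of two runs, which contribute $\binom l2+\binom{v_1}2$.

The set $Q^+(1,v_1+1)$ consists of the first $v_1$ rows of $Q$. The only possible down-closed diamond has the corner as its bottom. By the reversed form of \eqref{tail} with $h=1$, the corner and this diamond contribute the number of nonempty ideals contained in the hook, which is $lv_1$. If the diamond is absent or has a marked top, then the first $v_1$ rows coincide with the hook, and the contribution is again $lv_1$. The total is
\[\binom l2+\binom{v_1}2+lv_1=\binom{w(1)}2.\]

\textit{The top in type A.} The remaining up-forced cells are those in the last row and the last column. The set $Q^-(k,n)$ is the rectangle of cells with $j>k$. The preceding computation gives $\binom k2+\binom{n-k}2+k(n-k)=\binom n2$. Therefore
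\[\eps(P)=n-1+2\binom n2=n^2-1.\]

\textit{The top in type C.} Here $k\ge2$. The remaining up-forced cells are the $k-1$ maximal cells $(i,2n+1-i)$ with $i<k$, each with $\beta^-=1$, and the last row, which is a run of length $l'=2n+1-2k$.

The up-closed diamonds have top $c_{s+1}$ and bottom $a=(i,2n-i)$, where $1\le i<k$. For each of them $Q^-(a)=\{a\}$. If $i<k-1$, then $Q^-(b,c)=\{a\}$ and $\tau^-=1$. If $i=k-1$, then $Q^-(b,c)$ consists of $a$ and a $2\times(l'-1)$ rectangle in the last two rows, so $\tau^-=\binom{l'+1}2$. This cancels the contribution of the last row. The top thus contributes $(k-1)-(k-2)=1$, and
\[\eps(P)=2n-1+\binom{2n}2+1=2n^2+n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dimG} in types $D_n$, $E_6$ and $E_7$]
These posets are self-dual, so $\eps^+=\eps^-$. Each has exactly one up-closed diamond. The corresponding chains $a_1,\dots,a_h$ are
\begin{gather*}
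D_n\colon\ (n-3,n-2),(n-3,n-3);\qquad E_6\colon\ (3,5),(2,5),(1,5);\\
E_7\colon\ (5,8),(5,7),(5,6),(5,5).
\end{gather*}

In type $D_n$ there are $\binom{n-2}2$ diamonds. The $n-3$ diamonds touching the diagonal have $\beta^-(a)\beta^+(d)=4$, and the others have $\beta^-(a)\beta^+(d)=1$. The terms of \eqref{tail} are $2(n-2)$ and $\binom n2$. There is a run of length $n-3$ in the last column, and there are $n-2$ runs of length $1$ on the diagonal. Hence $\eps^-=n^2-3$ and
\[\eps(P)=\binom n2-\binom{n-2}2-3(n-3)+2(n^2-3)=2n^2-n.\]

The data for the exceptional types are as follows. The diamonds are listed in the lexicographic order of their bottom cells.
\begin{center}
\begin{tabular}{c|c|c|c|c}
&$\beta^-(a)\beta^+(d)$&terms of \eqref{tail}&lengths of runs&$\eps^-$\\\hline
$E_6$&$9,1,4,1,9$&$6,10,16$&$2,2,2,1,1$&$43$\\
$E_7$&$16,1,4,1,9,1,1,4,1,16$&$6,10,16,27$&$3,3,2,2,1,1,1$&$80$
\end{tabular}
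\end{center}
Thus $\eps(P)$ equals $16-24+86=78$ for $E_6$ and $27-54+160=133$ for $E_7$.
\end{proof}

\subsection{Hilbert schemes}

Let $\cH$ be the multigraded Hilbert scheme of homogeneous ideals $I'\subset S$ such that $R'=S/I'$ has the Hilbert function of $\cP$. It is a projective scheme, and its tangent space at $I'$ is $\Hom_S(I',R')_0$, see \cite{HS}. The group $\Gamma=\prod_tGL(\bC^{\cJ_t})$ acts on $\cH$. Two points lie in the same orbit exactly when their graded algebras are isomorphic. Write $\cP=S/I$ and $R_O=S/I_O$.

\begin{theorem}\label{hilb}
For every $O\subset Q$ the scheme $\cH$ is smooth at $I_O$, and its unique irreducible component through $I_O$ is $\overline{\Gamma I}$. The same is true at every point whose orbit closure contains $I_O$.
\end{theorem}
\begin{proof}
An initial ideal lies in the orbit closure of the original ideal. This applies to Theorem~\ref{known}. It also applies to Lemma~\ref{slide}, once the generators of the associated graded algebra are lifted. Removing elements from $Q$ one at a time, we obtain
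\[I_O\in\overline{\Gamma I},\qquad I_\varnothing\in\overline{\Gamma I_O}.\]
The smooth points of $\cH$ whose component is $\overline{\Gamma I}$ form a $\Gamma$-invariant open set. So it suffices to prove that this set contains $I_\varnothing$. For this it is enough to show that
\begin{equation}\label{goal}
\dim\Hom_S(I_\varnothing,R)_0\le\dim\Gamma I,\qquad\text{where }R=R_\varnothing.
\end{equation}

If $F$ is a projective space, all the ideals are zero. If $F$ is a quadric, both sides of \eqref{goal} equal the dimension of the projective space of quadrics. In the other cases $\dim\Aut F=\dim G$ by \cite{D}. The stabilizer of $I$ acts on $F$, and the kernel of this action is the torus $(\bC^*)^s$ of scalars. Hence
\[\dim\Gamma I\ge\dim\Gamma-s-\dim G.\]
On the other hand, there is an exact sequence
\[0\to\Der(R)_0\to\Der(S,R)_0\to\Hom_S(I_\varnothing,R)_0\to T^1(R)_0\to0,\]
and $\dim\Der(S,R)_0=\dim\Gamma$. Theorem~\ref{count} and Proposition~\ref{dimG} give
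\[\dim\Hom_S(I_\varnothing,R)_0\le\dim\Gamma-s-\eps(P)=\dim\Gamma-s-\dim G.\qedhere\]
\end{proof}

\subsection{Toric degenerations and Newton--Okounkov bodies}

We now pass from ideals to abstract varieties. We say that $X$ \textit{degenerates} to $Y$ if there is a flat projective family over a smooth connected curve with one fibre isomorphic to $Y$ and all other fibres isomorphic to $X$.

A point of $\cH$ with algebra $R'$ defines the subscheme $\Proj\bigoplus_jR'_{(j,\dots,j)}$ of $\prod_t\bP(\bC^{\cJ_t})$. These subschemes form a flat family over $\cH$. The point $I$ gives $F$, and the point $I_O$ gives the toric variety $X_O$. By Lemma~\ref{cone}, the graded components of $R_O$ are the spaces $H^0(X_O,L_\mu)$, where $L_\mu$ is the line bundle of the polytope $\cQ_O(\mu)$. These line bundles are nef, so they have no higher cohomology.

\begin{theorem}\label{deform}
Let $\cX\to C$ be a flat projective family over a smooth curve, with fibre $X_O$ over a point $0$. Then all fibres over a neighbourhood of $0$ are degenerations of $F$. Moreover, every variety which degenerates to $X_O$ has unobstructed deformations.
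\end{theorem}
\begin{proof}
Since $H^2(X_O,\cO)=0$, the line bundles $L_\mu$ extend to line bundles $\cL_\mu$ after $C$ is replaced by an \'etale neighbourhood of $0$. We choose the extensions multiplicatively in $\mu$. Let $A$ be the local ring of $C$ at $0$. Since $H^1(X_O,L_\mu)=0$, the algebra $\bigoplus_\mu H^0(\cX_A,\cL_\mu)$ is free over $A$ in each degree and reduces to $R_O$. By Nakayama's lemma it is a quotient of $S\otimes A$.

We obtain a morphism $\Spec A\to\cH$ which induces the family $\cX_A$ and sends the closed point to $I_O$. It extends to a neighbourhood of $0$. By Theorem~\ref{hilb}, a smaller neighbourhood is mapped to smooth points of $\cH$ lying in $\overline{\Gamma I}$. Each such point is a limit of points of $\Gamma I$ along a curve. This proves the first claim.

Now suppose that all the other fibres are isomorphic to $X$. Applying semicontinuity to a very general fibre, we find that $X$ is given by a smooth point of $\cH$ whose algebra is $\bigoplus_\mu H^0(X,L_\mu)$, and that these line bundles have no higher cohomology. The argument above then shows that every deformation of $X$ over an Artinian local ring is induced by a morphism to $\cH$ through this point. Such a morphism lifts along any surjection of Artinian local rings, and so does the deformation.
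\end{proof}

In particular, the theorem applies to all the intermediate degenerations through which $F$ reaches $X_O$. An example is the type A Schubert variety used in \cite{MM} to degenerate the symplectic flag variety.

\begin{theorem}\label{smooth}
Let $X$ be a smooth variety which degenerates to $X_O$. Then $X$ is a Fano manifold diffeomorphic to $F$. If $F$ is a complete flag variety or has Picard number one, then $X\cong F$.
\end{theorem}
\begin{proof}
By the preceding proof, $X$ is the special fibre of a family of subvarieties of $\prod_t\bP(\bC^{\cJ_t})$ whose other fibres are translates of $F$. This family is smooth, so $X$ is diffeomorphic to $F$. The anticanonical class of $F$ is the class of $L_\mu$ for some $\mu$ with all $\mu_t>0$. The same is then true for $X$, so $X$ is Fano.

It remains to apply two rigidity theorems. A Fano manifold which is a limit of complete flag varieties in a smooth family is isomorphic to them \cite{WW}. A limit of flag varieties of Picard number one in a smooth projective family is also isomorphic to them \cite{HM}. The only exception to the second statement is the variety of isotropic planes in $\bC^7$ \cite{PP}, which is not among our varieties.
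\end{proof}

\begin{cor}\label{nobody}
Let $X$ be a projective variety with an ample line bundle $L$, and let $\la$ be ample on $F$. Suppose that the section ring of $L$ has a Newton--Okounkov valuation whose graded value semigroup is isomorphic to
\[\{(j,x)\mid j\ge0,\ x\in j\cQ_O(\la)\cap M\}.\]
Then $X$ is a degeneration of $F$. If $X$ is smooth, and $F$ is a complete flag variety or has Picard number one, then $X\cong F$.
\end{cor}
\begin{proof}
The semigroup is finitely generated, so $X$ degenerates to its toric variety $X_O$ by \cite{An}. Apply Theorems~\ref{deform} and~\ref{smooth}.
\end{proof}

\begin{example}\label{li}
Let $F$ be the variety of flags $V_1\subset V_2\subset\bC^4$. Its poset is obtained from the poset of complete flags of type $C_2$ by adding the cell $(2,4)$, which is greater than all other cells. So its Hibi ring is obtained from the type $C_2$ Hibi ring by adjoining one variable $y$ of degree $(0,1)$.

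Let $\cP'$ be the Pl\"ucker algebra of type $C_2$. By Theorem~\ref{known}, the variety $X$ defined by $\cP'[y]$ degenerates to $X_Q$. This variety is a $\bP^2$-bundle over $\bP^3$, so it is smooth. Its second contraction is onto a singular quadric in $\bP^5$, so it is not homogeneous. It is the known smooth degeneration of $F$, see \cite{Li}. Thus the last statement of Theorem~\ref{smooth} does not hold for all partial flag varieties.
\end{example}

\end{document}
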